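\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\regret}{{\rm Reg}}
\newcommand{\robust}{{\rm RMM}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\edp}{\hat{\mathbf{P}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}

\title{A Short Proof of No-Regret Aggregation of Calibrated Forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker who sees several calibrated forecasts, but never an outcome, can still learn to act almost as well as the best robust aggregation rule. Guo, Li, and Mu prove this for a penalized plug-in algorithm by comparing constrained and penalized value functions through Hoffman's lemma. We give a short, self-contained proof. On each sample, we adjust the worst-case posterior mapping until it has the same calibration bias as a fixed feasible mapping. The average of the adjusted mappings is then feasible for the true distribution. The argument needs no penalized value function, no duality, and no imported error bound. It covers every penalty coefficient allowed by the original analysis and improves the dependence of the regret on the number of forecast profiles.
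\end{abstract}

\section{Introduction}

Forecasts often have to be acted on long before they can be checked. A decision-maker in this position may know only that each forecaster is calibrated. \citet{guo2026} propose that she maximize her worst-case payoff over all mappings from forecast profiles to state probabilities that agree with this knowledge. Their main theorem says that the resulting benchmark can be attained online from the forecasts alone. With $n$ experts, $m$ forecast profiles, payoffs bounded by $U$, and calibration error $\varepsilon_T$, their Plug-in Robust Aggregation (PRA) algorithm has regret
\begin{equation}\label{eq:original}
    O\bigl((U+n\gamma)\sqrt{mT}+n\gamma\varepsilon_TT\bigr)
\end{equation}
over $T$ days, provided that its penalty coefficient $\gamma$ exceeds a threshold that depends on neither the horizon nor the distribution of forecasts.

A small example shows both the difficulty and our way around it. Expert~1 always announces a $1/2$ chance of rain. Expert~2 announces $0$ or $1$, with equal probability. Exactly one mapping $\rho$ makes both experts calibrated, namely the one that believes Expert~2. Now take a sample in which Expert~2 announces $1$ with frequency $p\ne1/2$. On this sample no mapping makes both experts calibrated, so zero bias is an impossible requirement. It is always possible, however, to require \emph{the same bias as $\rho$}, which here is $p-1/2$ for Expert~1 and zero for Expert~2. This requirement is also enough, because the bias of $\rho$ averages out over samples.

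Our proof applies this observation in general. We take the mapping that, on the sample, is worst for the benchmark rule. We move it to the nearest mapping with the bias of $\rho$, and the penalty pays for the move. We then average over samples. The average satisfies the true calibration constraints exactly, so the benchmark rule earns at least its guaranteed value against it. What remains is a variance calculation for the single fixed mapping $\rho$.

The original proof introduces constrained and penalized value functions and goes through five lemmas. It decomposes the regret in terms of these functions, uses Hoffman's lemma to show that they are uniformly close, and proves that the penalized ones are Lipschitz in the distribution. Averaging makes the decomposition, the two-sided comparison, and the continuity of values unnecessary. One fact about polyhedra is still needed, and we prove it in a paragraph (Lemma~\ref{lem:match}). The shorter argument also gives a little more. The factor $n\sqrt m$ that multiplies $\gamma$ in~\eqref{eq:original} becomes $\sqrt{nr}$, where $r$ is the sum of the sizes of the experts' report sets and $m$ is their product (Theorem~\ref{thm:main}).

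\subsection{Related Work}

\paragraph{Robust Aggregation and Calibration}
The model, the algorithm, and the bound~\eqref{eq:original} are due to \citet[Theorem~2]{guo2026}, whose proof is the only earlier one we know. We keep their use of the joint masses $\bP(e)\rho(e)$ as linear coordinates, and their idea that a large penalty pays for repairing an infeasible mapping. The latter goes back to exact penalty methods \citep{zangwill1967}. Worst-case aggregation of Bayesian forecasts was studied by \citet{arieli2018}. \citet{kiyani2025} use duality to characterize max-min decision rules under partial calibration of a single forecaster.

\paragraph{Error Bounds for Linear Systems}
Lemma~\ref{lem:match} is an error bound of the type introduced by \citet{hoffman1952}, and we claim no novelty for it. Its proof is the standard cancellation of sign-consistent kernel vectors; see \citet{dadush2020} and \citet{ekbatani2022}. \citet{pena2021} give related characterizations of Hoffman constants, and \citet[Lemma~E.3]{guillou2026} use the same combination of a nearest point and a convex hull of signed columns.

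\paragraph{Averaging over Samples}
In online allocation, the expected offline optimum is commonly bounded by the value of an expected instance, by averaging sample solutions \citep{devanur2019}. A similar one-sided comparison is basic to sample average approximation \citep{mak1999}. In our setting the sample constraints may have no solution to average. Our contribution is to match biases first, so that averaging applies.

\paragraph{Notation}
We write $[e]_i$ for the $i$-th coordinate of $e$, $\Delta(S)$ for the set of distributions on a finite set $S$, and $\conv S$ for a convex hull.

\section{Model}

We use the setting of \citet{guo2026}. The state is binary, the action set $\mathcal A$ is finite, and the payoff is $u:\mathcal A\times\{0,1\}\to[-U,U]$. Put $u_\omega:=(u(a,\omega))_{a\in\mathcal A}$.

\paragraph{Expert Forecasts}
Expert $i\in\{1,\dots,n\}$ reports a number from a known finite set $E^i\subset[0,1]$. The set of forecast profiles is $E:=E^1\times\dots\times E^n$, and $m:=|E|$. Let $\mathcal J$ be the set of pairs $j=(i,\zeta)$ with $\zeta\in E^i$, and let $r:=|\mathcal J|$, so that $r\le nm$. For $j=(i,\zeta)$, put $E_j:=\{e\in E:[e]_i=\zeta\}$. Every profile lies in exactly $n$ of these sets, so $\sum_j\bQ(E_j)=n$ for every $\bQ\in\Delta(E)$.

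\paragraph{Payoffs and Biases}
A \emph{decision rule} is a map $x:E\to\Delta(\mathcal A)$. A \emph{posterior mapping} $\rho\in[0,1]^E$ assigns to each profile a probability of state $1$, and gives the payoff vector $v_\rho(e):=\rho(e)u_1+(1-\rho(e))u_0$. For $\bQ\in\Delta(E)$, define the \emph{payoff} $L_\bQ(x,\rho)\in\mathbb R$ and the \emph{bias} $B_\bQ(\rho)\in\mathbb R^{\mathcal J}$ by
\begin{equation}\label{eq:LB}
    L_\bQ(x,\rho):=\sum_{e\in E}\bQ(e)\,x(e)^\top v_\rho(e),
    \qquad
    [B_\bQ(\rho)]_{(i,\zeta)}:=\sum_{e\in E_{(i,\zeta)}}\bQ(e)\bigl(\rho(e)-\zeta\bigr).
\end{equation}

\begin{definition}[Robust-Maxmin Benchmark]
Given $\bP\in\Delta(E)$ and $\varepsilon_T\ge0$, the set of calibrated mappings is
\[
    \mathcal C(\bP):=\bigl\{\rho\in[0,1]^E:\ |[B_\bP(\rho)]_j|\le\varepsilon_T\bP(E_j)\ \text{ for all }j\in\mathcal J\bigr\}.
\]
When this set is nonempty, the benchmark is $\robust:=TV$, where
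$V:=\max_x\min_{\rho\in\mathcal C(\bP)}L_\bP(x,\rho)$.
\end{definition}

\section{Online Aggregation with Forecast-only Feedback}

\subsection{Protocol and Regret}

\begin{assumption}\label{as:iid}
The profiles $e_1,\dots,e_T$ are independent draws from an unknown $\bP\in\Delta(E)$.
\end{assumption}

On day $t$, the decision-maker chooses a rule $x_t$ as a function of $e_1,\dots,e_{t-1}$, observes $e_t$, and draws her action from $x_t(e_t)$. She sees neither states nor payoffs.

\begin{definition}[Robust Regret]
The robust regret of $x_1,\dots,x_T$ is
\[
    \regret:=\robust-\min_{\rho\in\mathcal C(\bP)}\Ex\Bigl[\sum_{t=1}^Tx_t(e_t)^\top v_\rho(e_t)\Bigr].
\]
\end{definition}

Let $\edp_{t-1}$ be the empirical distribution of $e_1,\dots,e_{t-1}$. The PRA algorithm with penalty coefficient $\gamma>0$ starts from an arbitrary rule $x_1$. For $t\ge2$ it plays
\begin{equation}\label{eq:PRA}
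    x_t\in\operatorname*{arg\,max}_x\ \min_{\sigma\in[0,1]^E}
    \Bigl\{L_{\edp_{t-1}}(x,\sigma)+\gamma\|B_{\edp_{t-1}}(\sigma)\|_1\Bigr\},
\end{equation}
with ties broken in any fixed way.

\subsection{Bias Matching: A Direct Proof of the Regret Bound}\label{sec:proof}

Let $\chi_e\in\{0,1\}^{\mathcal J}$ indicate the $n$ reports that make up the profile $e$. By~\eqref{eq:LB},
\begin{equation}\label{eq:diff}
    B_\bQ(\sigma)-B_\bQ(\tau)=\sum_{e\in E}\bQ(e)\bigl(\sigma(e)-\tau(e)\bigr)\chi_e.
\end{equation}
Among the nonempty sets $S\subseteq\{\pm\chi_e:e\in E\}$ with $0\notin\conv S$, let $\delta$ be the smallest $\ell_1$-distance from $0$ to $\conv S$. There are finitely many such hulls and each is compact, so $\delta>0$. This number depends only on $|E^1|,\dots,|E^n|$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:iid} hold, let $\mathcal C(\bP)$ be nonempty, and let $\gamma\ge2U/\delta$. Then the PRA algorithm satisfies
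\[
    \regret\le2U+\bigl(2U\sqrt m+4\gamma\sqrt{nr}\bigr)\sqrt T+2n\gamma\varepsilon_TT.
\]
In particular, the bound~\eqref{eq:original} holds, and $\regret=O(\sqrt T)$ when $\varepsilon_T=0$.
\end{theorem}

\begin{remark}
The threshold $2U/\delta$ does not depend on $T$, $\bP$, or $\varepsilon_T$. Section~\ref{sec:threshold} shows that it is at most half the threshold of \citet{guo2026}.
\end{remark}

\begin{remark}
If every expert has $\ell$ possible reports, then $\sqrt{nr}=n\sqrt\ell$, whereas $n\sqrt m=n\ell^{n/2}$.
\end{remark}

The proof uses one lemma, which says that a small change of bias can be achieved by a small change of the mapping.

\begin{lemma}[Bias Matching]\label{lem:match}
For any $\bQ\in\Delta(E)$ and $\sigma,\rho\in[0,1]^E$, there is $\tau\in[0,1]^E$ such that
\[
    B_\bQ(\tau)=B_\bQ(\rho)
    \qquad\text{and}\qquad
    \delta\sum_{e\in E}\bQ(e)|\sigma(e)-\tau(e)|\le\|B_\bQ(\sigma)-B_\bQ(\rho)\|_1.
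\]
\end{lemma}

\begin{proof}
The mappings $\tau$ with $B_\bQ(\tau)=B_\bQ(\rho)$ form a compact set that contains $\rho$. Choose one that minimizes $\|w\|_1$, where $w(e):=\bQ(e)(\sigma(e)-\tau(e))$. We may assume $w\neq0$. Let $F$ be the support of $w$, let $s_e$ be the sign of $w(e)$, and let $S:=\{s_e\chi_e:e\in F\}$.

Suppose that $\sum_{e\in F}\lambda_es_e\chi_e=0$ for some $\lambda\in\Delta(F)$. With $\eta:=\min_{e\in F}|w(e)|$, add $\eta\lambda_es_e/\bQ(e)$ to $\tau(e)$ for each $e\in F$. Each $\tau(e)$ moves toward $\sigma(e)$ without passing it, and so stays in $[0,1]$. The bias is unchanged by~\eqref{eq:diff}, and $\|w\|_1$ falls by $\eta$, a contradiction. Hence $0\notin\conv S$. Since $\sum_ew(e)\chi_e/\|w\|_1$ lies in $\conv S$, we get
$\delta\|w\|_1\le\|\sum_ew(e)\chi_e\|_1=\|B_\bQ(\sigma)-B_\bQ(\rho)\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho\in\mathcal C(\bP)$, a rule $x^*$ that attains $V$, and a day $t\ge2$. Write $k:=t-1$ and $\bQ:=\edp_k$.

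\smallskip
\noindent\textbf{(i) Match the bias on each sample.}
For each of the finitely many values of $\bQ$, let $\sigma$ attain the inner minimum in~\eqref{eq:PRA} for $x=x^*$, and let $\tau$ be given by Lemma~\ref{lem:match}. Changing $\sigma$ to $\tau$ changes the payoff of $x^*$ by at most $2U\sum_e\bQ(e)|\sigma(e)-\tau(e)|$, and $2U\le\gamma\delta$. Therefore
\begin{equation}\label{eq:sample}
\begin{aligned}
    L_\bQ(x^*,\tau)
    &\le L_\bQ(x^*,\sigma)+\gamma\|B_\bQ(\sigma)\|_1+\gamma\|B_\bQ(\rho)\|_1\\
    &\le L_\bQ(x_t,\rho)+2\gamma\|B_\bQ(\rho)\|_1.
\end{aligned}
\end{equation}
The second inequality holds because $x_t$ does at least as well as $x^*$ in~\eqref{eq:PRA}, and $\rho$ is a candidate in the inner minimum for $x_t$.

\smallskip
\noindent\textbf{(ii) Average over samples.}
Since $\Ex[\bQ]=\bP$, there is $\bar\tau\in[0,1]^E$ with $\bP(e)\bar\tau(e)=\Ex[\bQ(e)\tau(e)]$ for all $e$. Both $B_\bQ(\tau)$ and $L_\bQ(x^*,\tau)$ are fixed linear functions of the numbers $\bQ(e)$ and $\bQ(e)\tau(e)$. Thus
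\[
    B_\bP(\bar\tau)=\Ex[B_\bQ(\tau)]=\Ex[B_\bQ(\rho)]=B_\bP(\rho).
\]
So $\bar\tau\in\mathcal C(\bP)$, and~\eqref{eq:sample} gives
\begin{equation}\label{eq:key}
    V\le L_\bP(x^*,\bar\tau)=\Ex[L_\bQ(x^*,\tau)]
    \le\Ex[L_\bQ(x_t,\rho)]+2\gamma\,\Ex\|B_\bQ(\rho)\|_1.
\end{equation}

\smallskip
\noindent\textbf{(iii) Bound the sampling error.}
Each $\bQ(e)$ is an average of $k$ i.i.d.\ variables with second moment $\bP(e)$. Each $[B_\bQ(\rho)]_j$ is an average of $k$ i.i.d.\ variables with second moment at most $\bP(E_j)$. Bounding mean deviations by standard deviations and applying Cauchy--Schwarz, we obtain
\begin{align*}
    \Ex\|\bQ-\bP\|_1&\le\sum_{e\in E}\sqrt{\bP(e)/k}\le\sqrt{m/k},\\
    \Ex\|B_\bQ(\rho)\|_1&\le\|B_\bP(\rho)\|_1+\sum_{j\in\mathcal J}\sqrt{\bP(E_j)/k}\le n\varepsilon_T+\sqrt{nr/k}.
\end{align*}
Moreover, $L_\bQ(x_t,\rho)\le L_\bP(x_t,\rho)+U\|\bQ-\bP\|_1$. Because $e_t$ is independent of $x_t$, we also have $\Ex[L_\bP(x_t,\rho)]=\Ex[x_t(e_t)^\top v_\rho(e_t)]$. Substituting into~\eqref{eq:key} yields
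\[
    V-\Ex\bigl[x_t(e_t)^\top v_\rho(e_t)\bigr]\le\frac{U\sqrt m+2\gamma\sqrt{nr}}{\sqrt{t-1}}+2n\gamma\varepsilon_T.
\]
On day $1$ the left side is at most $2U$. Sum over $t$, using $\sum_{t=2}^T(t-1)^{-1/2}\le2\sqrt T$, and maximize over $\rho\in\mathcal C(\bP)$. This gives the stated bound, and~\eqref{eq:original} follows from $r\le nm$.
\end{proof}

\subsection{Compared with the Hoffman Threshold}\label{sec:threshold}

The proof is complete, and it remains only to compare the two meanings of a sufficiently large penalty. Let $A$ be the matrix with columns $\chi_e$, and let $M$ be obtained by stacking $A$, $-A$, $I$, and $-I$. \citet[Remark~2]{guo2026} take $\gamma\ge4UH$, where $H$ is a Hoffman constant of $M$. This means that whenever $\{y:My\le h\}$ is nonempty, its $\ell_1$-distance from any point $z$ is at most $H\|(Mz-h)_+\|_1$.

\begin{proposition}\label{prop:threshold}
Every such $H$ satisfies $H\ge1/\delta$, so Theorem~\ref{thm:main} applies to every $\gamma\ge2UH$. With two experts, $\delta\ge2/(r-1)$, so it applies to every $\gamma\ge U(r-1)$.
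\end{proposition}
\begin{proof}
See Appendix~\ref{ap:threshold}.
\end{proof}

\section{Conclusion and Future Work}

The regret bound for plug-in robust aggregation follows from one inequality on each sample and an average over samples. The sample problem need not be feasible, and its value need not be compared with that of a penalized population problem. It is enough to reproduce the bias of one calibrated mapping.

We have not addressed the optimality of the bound. Our proof incurs the factor $\sqrt m$ only when it evaluates the data-dependent rule $x_t$ under $\bP$, and it would be interesting to know when this step can be improved. It would also be useful to determine how the smallest sufficient penalty grows when there are three or more experts.

\appendix

\section{Missing Proof of Section~\ref{sec:threshold}}\label{ap:threshold}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
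Let $S$ attain the minimum that defines $\delta$. It contains at most one of $\chi_e$ and $-\chi_e$ for each $e$. A point of $\conv S$ of norm $\delta$ can therefore be written as $Aw$, where $\|w\|_1=1$ and $\operatorname{sign}(w(e))\chi_e\in S$ whenever $w(e)\ne0$. Consider the system
\[
    Ay=Aw,\qquad \min\{0,w(e)\}\le y(e)\le\max\{0,w(e)\}\quad\text{for all }e\in E,
\]
which has the form $My\le h$. Its only solution is $w$, since any other solution $y$ would give $0=A(w-y)/\|w-y\|_1\in\conv S$. The origin is at distance $1$ from $w$ and violates the system by a total of $\|Aw\|_1=\delta$. Hence $1\le H\delta$.

Now let $n=2$, and negate the coordinates that belong to Expert~2, which preserves $\ell_1$-norms. Every vector of $S$ becomes a difference $\mathbf 1_j-\mathbf 1_{j'}$ of unit vectors, which we view as an arc from $j$ to $j'$. The vectors along a directed cycle would sum to zero, so the arcs form an acyclic graph on $\mathcal J$. Using a topological order, assign the values $-\frac{r-1}2,-\frac{r-1}2+1,\dots,\frac{r-1}2$ to the vertices so that they decrease along every arc, and call the resulting vector $g$. Every $z\in\conv S$ then satisfies $1\le g^\top z\le\frac{r-1}2\|z\|_1$, so $\delta\ge2/(r-1)$.
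\end{proof}

\end{document}
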